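# Slit-strip Ising fusion coefficients: the conformal anomaly and the exact rate of convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ameen, Kytölä and Park proved that ratios of fusion coefficients of the critical Ising model converge when the slit is asymptotically centred in a strip of width $\ell\to\infty$. We find the asymptotics of the coefficients themselves, uniformly in the position of the slit. They carry the conformal anomaly factor $\ell^{-1/32}$ times an explicit function of the aspect ratio, and we evaluate the multiplicative constant. We also compute the first correction, which shows that the rate of convergence is in general exactly $\ell^{-1}\log\ell$. The proof applies to the critical Ising and XX quantum chains as well, where it establishes the Stéphan–Dubail formula for the bipartite fidelity at every aspect ratio. Finally, the renormalized slit-strip transfer operators converge in trace norm, so they can be sewn into multiply connected domains. The method is a comparison of two matrix Wiener–Hopf problems along the slit.

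## 1. Introduction

### 1.1. Fusion coefficients of the critical Ising model

Take a vertical strip of width $\ell$ in the square lattice, and cut it along a downward half-line into legs of widths $\ell_L$ and $\ell_R$. Consider the critical Ising model whose spins are constant on each wall and on the slit. The transfer matrices above and below the tip have orthonormal eigenbases $(v_\alpha)$ and $(\hat v_{\alpha_R;\alpha_L})$, labelled by finite sets of positive half-integers. The **fusion coefficients** are the inner products
$$\Phi_{\alpha;\alpha_R,\alpha_L}=v_\alpha^\dagger\,\hat v_{\alpha_R;\alpha_L}.$$
We write $\Phi_\emptyset$ when all three labels are empty.

These numbers were introduced in [AKP21] as lattice versions of the structure constants of a boundary conformal field theory. The main result there, [AKP21, Theorem 7.8], says that the ratios $\Phi_{\alpha;\alpha_R,\alpha_L}/\Phi_\emptyset$ converge if $\ell_L/\ell\to\frac12$.

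That statement gives no rate, and it omits two things needed to build amplitudes of general domains. Division by $\Phi_\emptyset$ removes the conformal anomaly, and sewing requires legs of unequal widths.

### 1.2. The asymptotic formula

Put
$$\theta=\ell_L/\ell,\qquad \bar\theta=1-\theta,\qquad m=\min(\ell_L,\ell_R),\qquad |\alpha|=\sum_{k\in\alpha}k .$$
Our main result, Theorem 6.4, is that for fixed labels and $m\to\infty$, with no restriction on $\theta$,
$$\boxed{\;\Phi_{\alpha;\alpha_R,\alpha_L}=C_*\Big(\frac{\xi}{\ell}\Big)^{1/32}\mathcal Z(\theta)\Big[\Phi^\theta_{\alpha;\alpha_R,\alpha_L}\Big(1-\frac\xi2\,\Delta\Big)+O\Big(\frac1m\Big)\Big].\;}\tag{1.1}$$
Here $\xi=1/\sqrt2$, the continuum coefficients $\Phi^\theta$ are Pfaffians built from a conformal map (Section 4), and
$$\log\mathcal Z(\theta)=-\frac1{96}\Big[\Big(2\theta-1+\frac2\theta\Big)\log\bar\theta+\Big(2\bar\theta-1+\frac2{\bar\theta}\Big)\log\theta\Big],\tag{1.2}$$
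$$\Delta=\Big(|\alpha|-\frac1{48}\Big)\frac{\log\ell}{\ell}-\Big(|\alpha_L|-\frac1{48}\Big)\frac{\log\ell_L}{\ell_L}-\Big(|\alpha_R|-\frac1{48}\Big)\frac{\log\ell_R}{\ell_R}.\tag{1.3}$$
With $\mathsf G$ denoting Catalan's constant,
$$C_*=2^{-7/48}\,\pi^{-3/32}\,\Gamma(\tfrac14)^{1/4}\exp\Big(\frac98\zeta'(-1)+\frac{\mathsf G}{4\pi}-\frac{7\zeta(3)}{32\pi^2}\Big)\approx0.9741 .\tag{1.4}$$

The numbers $\frac1{32}$ and $\frac1{48}$ are $c/16$ and $c/24$ for the central charge $c=\frac12$. The same formula holds for the critical quantum Ising chain, with $\xi=\frac12$.

### 1.3. Related work and original contribution

The setting, and the use of holomorphic functions with a prescribed singularity in one extremity, come from [AKP21, AKPR22]. We do not use their convergence results.

The exponent $\frac1{32}$ is an instance of the corner formula of Cardy and Peschel [CaPe88]. The quantity $-\log\Phi_\emptyset^2$ is the logarithmic bipartite fidelity of Dubail and Stéphan [DuSt11, StDu13]. They predicted (1.2) by field theory, and also the correction (1.3) for primary states. They confirmed the vacuum expansion by an exact calculation for XX and Ising chains cut into equal halves, so that case of (1.1) is not new.

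All aspect ratios have been treated for two other models in which the overlap has a closed form: critical dense polymers [PMR19] and a special XXZ chain [HaPa21]. It is observed in [PMR19] that the underlying Cauchy factorization fails for the free XX chain with unequal parts. A related overlap for the periodic Ising chain is evaluated in [Liu26]. To our knowledge, the prediction had not been proved for the two-dimensional Ising model at any aspect ratio, nor for the free chains at any $\theta\neq\frac12$.

We replace closed forms by a comparison argument whose ingredients are classical:

- Widom's determinant and its variation [Wid74, Wid76];
- the evaluation of that determinant for rational symbols [GKS87];
- the overlap and Wick formulas for two fermionic vacua [OnYo66, BaBr69];
- Mandelstam's conformal map [Man73].

Computing a lattice determinant by deforming the domain and integrating a Schwarzian derivative is in the spirit of [Ken00]. The new observation is that the lattice effects at the tip can be removed by two explicit Wiener–Hopf factors that do not depend on the widths. What remains is within $O(1/m)$ of the continuum problem, and the removed factors produce the logarithms in (1.3).

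### 1.4. Organization of this work

Section 2 defines the fusion coefficients, and Section 3 expresses them through a $2\times2$ symbol. Section 4 solves the corresponding continuum problem. Section 5 compares the two symbols, and Section 6 proves (1.1). Section 7 treats trace norm convergence and sewing.

The constants $C,c>0$, and those implied by $O(\cdot)$, may depend on fixed labels but never on the widths. We write $\sigma_1=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $\sigma_3=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$.

## 2. Ising model and the transfer matrices

This section recalls the objects of [AKP21], in coordinates that make the slit a perturbation of rank two. The walls are at $0$ and $\ell$, and the slit is at $\ell_L$.

### 2.1. Clifford generators

The state space $V^{(\ell)}$ has an orthonormal basis $e_\rho$, where $\rho\in\{\pm1\}^{\{0,\dots,\ell\}}$ and $\rho_\ell=1$. With $\beta=\frac12\log(1+\sqrt2)$, the **transfer matrix** is
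$$e_\tau^\dagger\,\mathsf T\,e_\rho=\delta_{\rho_0,\tau_0}\exp\Big(\frac\beta2\sum_{j=1}^\ell(\rho_{j-1}\rho_j+\tau_{j-1}\tau_j)+\beta\sum_{j=0}^\ell\rho_j\tau_j\Big).$$
The slit transfer matrix $\hat{\mathsf T}$ has the additional factor $\delta_{\rho_{\ell_L},\tau_{\ell_L}}$.

For $1\le j\le\ell$, let $\rho^j$ be $\rho$ with $\rho_0,\dots,\rho_{j-1}$ reversed, and put
$$\gamma_{2j-1}e_\rho=-i\rho_{j-1}e_{\rho^j},\qquad\gamma_{2j}e_\rho=\rho_je_{\rho^j}.$$
These are anticommuting self-adjoint involutions. Let $\mathsf h_n=-i\gamma_n\gamma_{n+1}$. Then $\mathsf h_{2j-1}$ multiplies by $\rho_{j-1}\rho_j$, and $\mathsf h_{2j}$ flips the spin $\rho_j$. Denote their sums by $\mathsf h_{\rm odd}$ and $\mathsf h_{\rm even}$. Since $\tanh\beta=e^{-2\beta}$,
$$\mathsf T=c_0c_1^{\ell}\;e^{\beta\mathsf h_{\rm odd}/2}\,e^{\beta\mathsf h_{\rm even}}\,e^{\beta\mathsf h_{\rm odd}/2}\tag{2.1}$$
with constants $c_0,c_1>0$. Up to a positive factor, $\hat{\mathsf T}$ is obtained by omitting $\mathsf h_{2\ell_L}$.

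We treat the **quantum chain** at the same time. For it, $\mathsf T=\exp(\mathsf h_{\rm odd}+\mathsf h_{\rm even})$, and $\hat{\mathsf T}$ again omits $\mathsf h_{2\ell_L}$. In the variables $\rho_{j-1}\rho_j$, the operator $-\sum_n\mathsf h_n$ is the Hamiltonian $-\sum\sigma^z_j-\sum\sigma^x_j\sigma^x_{j+1}$ on $\ell$ sites, and the slit removes one bond. Set
$$p=3-2\sqrt2\ \text{ for the Ising model},\qquad p=0\ \text{ for the chain},\qquad \xi=\frac{1+p}{2(1-p)} .$$

For $f=(A,B)\in H=\mathbb R^\ell\oplus\mathbb R^\ell$, define
$$\gamma(f)=2^{-1/2}\sum_j(A_j\gamma_{2j-1}+iB_j\gamma_{2j}),\qquad Jf=(A,-B).$$
Then $\gamma(f)^\dagger=\gamma(Jf)$ and $[\gamma(f),\gamma(g)]_+=\langle f,Jg\rangle$. Let $(SB)_j=B_{j-1}$ be the shift, with $B_0=0$, and put
$$K=\begin{pmatrix}0&D\\D^T&0\end{pmatrix},\qquad D=(1-p)(1-S)(1-pS)^{-1}.$$
Let $\hat K$ be the direct sum of the corresponding matrices of the two legs.

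**Lemma 2.1.** *We have $\mathsf T\gamma(f)\mathsf T^{-1}=\gamma(Rf)$, where $R=(2+K)(2-K)^{-1}$ for the Ising model and $R=e^{2K}$ for the chain. The same holds for $\hat{\mathsf T}$ and $\hat K$.*

*Proof.* The commutators with $\mathsf h_{\rm odd}$ and $\mathsf h_{\rm even}$ act on $f$ as $2I_1$ and $2I_2$, where
$$I_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad I_2=-\begin{pmatrix}0&S\\S^T&0\end{pmatrix}.$$
This settles the chain.

For the Ising model, $R=R_0^TR_0$ with $R_0=e^{\beta I_2}e^{\beta I_1}$. Let $t=\tanh\beta$, so that $t^2=p$ and $2t=1-p$. We have $e^{\pm\beta I_n}=\cosh(\beta I_n)(1\pm tI_n)$, and $\cosh(\beta I_1)$ is scalar. Hence
$$2(R+1)^{-1}(R-1)=2(R_0+R_0^{-T})^{-1}(R_0-R_0^{-T})=2t(1+t^2I_2I_1)^{-1}(I_1+I_2)=K .$$
The slit deletes one entry of $S$ and changes nothing else in this calculation. ∎

### 2.2. Diagonalization

For $0\le j\le\ell$, introduce
$$a_j=(1-p)\sum_{i>j}p^{\,i-j-1}A_i,\qquad b_j=(1-p)\sum_{i\le j}p^{\,j-i}B_i .$$
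Then $(DB)_j=b_j-b_{j-1}$ and $(D^TA)_j=a_{j-1}-a_j$. Since $D_{ij}=-(1-p)^2p^{i-j-1}$ for $i>j$, we obtain
$$K=\hat K-\mathsf u^T\sigma_1\mathsf u,\qquad\text{where }\ \mathsf uf=(a_{\ell_L},b_{\ell_L})^T.\tag{2.2}$$
The first component of $\mathsf u$ depends only on the right leg, and the second only on the left leg. Also $\mathsf uJ=\sigma_3\mathsf u$.

With principal branches, define
$$\eta=\arcsin(\xi z),\qquad\omega=2\arctan\frac{\tan\eta}{2\xi},\qquad t_W(z)=\frac{\sin W\omega}{\cos(W\omega+\eta)} .\tag{2.3}$$
The functions $\eta$ and $\omega$ are odd and holomorphic off the real half-lines $|z|\ge1/\xi$, and $\omega=z+O(z^3)$.

**Lemma 2.2.** *Consider a strip of integer width $W$.*

*(a) The eigenvalues of $K$ are simple. They are $\pm\varepsilon_k$, $k=\frac12,\dots,W-\frac12$, where $z=\varepsilon_k$ solves $W\omega+\eta=\pi k$. Moreover $\varepsilon_k\ge ck/W$ with an absolute constant, and every eigenvector has $a_0,b_W\ne0$.*

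*(b) Let $f_k$ be the unit eigenvector for $\varepsilon_k$ with $A_1>0$. For fixed $k$, uniformly in $j$,*
$$\varepsilon_k=\frac{\pi k}W+O(W^{-2}),\qquad(a_j,b_j)=W^{-1/2}\Big(\cos\frac{\pi kj}W,\ \sin\frac{\pi kj}W\Big)+O(W^{-3/2}).$$

*(c) If the vector $u$ represents either of the functionals $b_W$, $a_0$, then $\langle u,(z-K)^{-1}u\rangle=-t_W(z)$.*

*Proof.* Let $f=(A,B)$ be given by
$$A_j=\frac{\cos(\omega/2)}{\cos\eta}\cos\big((j-\tfrac12)\omega\big),\qquad B_j=\frac{\cos(\omega/2)}{\cos\eta}\sin\big((j-\tfrac12)\omega+\eta\big).$$
The recursions $b_j=pb_{j-1}+(1-p)B_j$ and $a_{j-1}=pa_j+(1-p)A_j$, with $b_0=a_W=0$, give
$$b_j=\sin j\omega,\qquad a_j=\cos(j\omega+\eta)-p^{W-j}\cos(W\omega+\eta).$$
Since $z=2\tan(\omega/2)\cos\eta$, it follows that $(z-K)f=-\cos(W\omega+\eta)\,u$, where $u$ represents $b_W$. This proves (c) for $b_W$. Reversing the strip and exchanging $A$ and $B$ gives (c) for $a_0$.

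As $\omega$ runs through $[0,\pi]$, the function $W\omega+\eta$ increases from $0$ to $(W+\frac12)\pi$. We therefore obtain $W$ positive eigenvalues, and $JKJ=-K$ gives the others. The remaining claims follow from the displayed formulas and from $\omega/2\le\eta\le C\omega$. ∎

### 2.3. Fusion coefficients

Write $\ell_T=\ell$. For $\star\in\{T,L,R\}$, let $f_{\star,k}\in H$ be the eigenvectors of Lemma 2.2 for the whole strip, the left leg and the right leg. Put $f_{\star,-k}=Jf_{\star,k}$ and $\mathsf f_{\star,k}=\gamma(f_{\star,k})$.

These are the fermion modes of [AKP21, Section 5]. The cross-section function used there is $e^{-i\pi/4}(A_j-iB_j)$. Its sign convention on the left boundary becomes $A_1>0$ when the two s-holomorphicity relations at the boundary vertex are added.

Let $v_\emptyset$ and $\hat v_\emptyset$ be the non-negative unit eigenvectors of $\mathsf T$ and $\hat{\mathsf T}$ for their largest eigenvalues $\mu$ and $\hat\mu$. They are the Perron–Frobenius vectors of the sectors with plus boundary spins, so $\Phi_\emptyset>0$. For the Ising model this is in [AKP21, Section 5], and for the chain the sector is identified by the Perron–Frobenius theorem in the $\sigma^x$ basis.

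Modes with $k>0$ raise the eigenvalue, so they annihilate the corresponding vacuum. For $\alpha=\{k_1<\dots<k_n\}$, put $\mathsf f_{\star,-\alpha}=\mathsf f_{\star,-k_n}\cdots\mathsf f_{\star,-k_1}$. The orthonormal eigenbases that define $\Phi_{\alpha;\alpha_R,\alpha_L}$ are
$$v_\alpha=\mathsf f_{T,-\alpha}\,v_\emptyset,\qquad\hat v_{\alpha_R;\alpha_L}=\mathsf f_{R,-\alpha_R}\,\mathsf f_{L,-\alpha_L}\,\hat v_\emptyset .$$

## 3. A Wiener–Hopf problem on the lattice

We now express all fusion coefficients exactly through one matrix function on the imaginary axis.

### 3.1. The symbol

Let $P$ and $Q=1-P$ be the orthogonal projections of $L^2(i\mathbb R,\frac{|dz|}{2\pi};\mathbb C^2)$ onto the Hardy spaces $\mathcal H_+$ and $\mathcal H_-$ of the right and left half-planes. For a bounded matrix function $\chi$, let $\mathcal T(\chi)=P\chi|_{\mathcal H_+}$. If $\operatorname{Re}\chi=\frac12(\chi+\chi^*)\ge c>0$, then $\mathcal T(\chi)$ is invertible and $\|\mathcal T(\chi)^{-1}\|\le1/c$.

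For $f\in H$, put
$$X_f=\mathsf u(z-K)^{-1}f,\qquad Y_f=\mathsf u(z-\hat K)^{-1}f.$$
The resolvent identity, (2.2) and Lemma 2.2(c) give
$$MX_f=Y_f,\qquad M=1+\mathsf u(z-\hat K)^{-1}\mathsf u^T\sigma_1=\begin{pmatrix}1&-t_{\ell_R}\\-t_{\ell_L}&1\end{pmatrix}.\tag{3.1}$$
The last expression makes sense for real widths $\ell_L,\ell_R\ge1$. By (2.3), $t_W(iy)\in i\operatorname{sgn}(y)[0,1]$. Therefore
$$|M|\le2\quad\text{and}\quad\operatorname{Re}M\ge\tfrac12\quad\text{on }i\mathbb R .\tag{3.2}$$

Denote the positive and negative spectral subspaces of $K$ and $\hat K$ by $H^\pm$ and $\hat H^\pm$, and their orthogonal projections by $\Pi^\pm$ and $\hat\Pi^\pm$.

**Lemma 3.1.** *We have $H=H^-\oplus\hat H^+$. The projection $\mathcal P$ onto $\hat H^+$ along $H^-$ is bounded uniformly in the widths.*

*Proof.* Define $O_\pm:\hat H^\pm\to L^2(\mathbb R_+;\mathbb C^2)$ by $(O_\pm g)(s)=\mathsf ue^{-s|\hat K|}g$. Up to a reflection and a sign, the Hankel operator $O_\pm O_\pm^*$ is a corner of the convolution with symbol $\mathsf u(z-\hat K)^{-1}\mathsf u^T$. This symbol has norm at most $1$, so $\|O_\pm\|\le1$.

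Let $f\in H^-$. Then $X_f\in\mathcal H_+$ is the Laplace transform of $x(s)=\mathsf ue^{sK}f$. By (3.1), $\mathcal T(M)X_f$ is the Laplace transform of $O_-\hat\Pi^-f$. Thus $\|x\|\le2\|\hat\Pi^-f\|$.

For $g\in\hat H^+$, integrate the derivative of $\langle e^{-s\hat K}g,e^{sK}f\rangle$ over $s>0$. By (2.2), this gives $\langle g,f\rangle=\langle O_+g,\sigma_1x\rangle$. Hence $\|\hat\Pi^+f\|\le2\|\hat\Pi^-f\|$. Both subspaces have dimension $\ell$, so they are complementary, and $\|1-\mathcal P\|\le\sqrt5$. ∎

### 3.2. Pole vectors and Pfaffians

A **mode label** is a pair $r=(\star,k)$ with $k>0$. Put $\epsilon_r=1$ for a top label and $\epsilon_r=-1$ for a leg label. Let $s_r=f_{\star,\epsilon_rk}$, let $z_r$ be its eigenvalue, and let $\nu_r=\mathsf us_r$. Define
$$\mathfrak p_r=\begin{cases}\mathcal Ps_r&\text{for a top label},\\(1-\mathcal P)s_r&\text{for a leg label},\end{cases}\qquad N_{rr'}=\epsilon_r\langle\mathfrak p_r,Js_{r'}\rangle .$$
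Then $\langle\mathfrak p_r,s_{r'}\rangle=\delta_{rr'}$. Consequently $X_r=X_{\mathfrak p_r}$ and $Y_r=Y_{\mathfrak p_r}$ are the sums of
$$\frac{\delta_{rr'}\,\nu_{r'}}{z-z_{r'}}+\frac{\epsilon_rN_{rr'}\,\sigma_3\nu_{r'}}{z+z_{r'}}\tag{3.3}$$
over top labels $r'$ and over leg labels $r'$, respectively.

Given $\alpha,\alpha_R,\alpha_L$, list their mode labels as $r_1,\dots,r_n$: first $\alpha$ in increasing order, then $\alpha_R$ in decreasing order, then $\alpha_L$ in decreasing order.

**Proposition 3.2.** *The matrix $N$ is antisymmetric, its operator norm is bounded by an absolute constant, and*
$$\Phi_{\alpha;\alpha_R,\alpha_L}=\Phi_\emptyset\operatorname{Pf}(N_{r_ir_j})_{i,j=1}^n .$$
*The Pfaffian is zero for odd $n$.*

*Proof.* Write $[\mathsf O]=v_\emptyset^\dagger\mathsf O\hat v_\emptyset/\Phi_\emptyset$. We have $v_\emptyset^\dagger\gamma(f)=0$ for $f\in H^-$, and $\gamma(f)\hat v_\emptyset=0$ for $f\in\hat H^+$. In $[\gamma(f_1)\cdots\gamma(f_n)]$ we may therefore replace $f_1$ by $\mathcal Pf_1$ and anticommute it to the right. The result is the row expansion of the Pfaffian with entries
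$$[\gamma(f_i)\gamma(f_j)]=\langle\mathcal Pf_i,Jf_j\rangle,\qquad i<j.$$

This gives $[\gamma(s_r)\gamma(s_{r'})]=N_{rr'}$ unless $r$ is a leg label and $r'$ a top label. That case does not occur in our ordering, and in it $N_{rr'}=-[\gamma(s_{r'})\gamma(s_r)]$. The formula and the antisymmetry follow.

Each of the four blocks of $N$ is, up to sign, a matrix of $\mathcal P$ or $1-\mathcal P$ between orthonormal families. Lemma 3.1 therefore bounds its norm. ∎

### 3.3. The vacuum coefficient

For real widths at least $1$, the symbol $M$ is $C^2$ on the circle $i\mathbb R\cup\{\infty\}$, and it depends on the widths in a $C^1$ way. At infinity this is visible from (5.1) below. Its Hankel operators are thus Hilbert–Schmidt, and Widom's determinant
$$\mathcal E(\ell_L,\ell_R)=\det\big(\mathcal T(M)\mathcal T(M^{-1})\big)=\det\big(1-PMQM^{-1}P\big)$$
is defined. It is nonzero by (3.2), and real because $M(\bar z)=\overline{M(z)}$. Conjugation by $\sigma_1$ shows that it is symmetric in the widths.

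**Proposition 3.3.** *For integer widths, $\Phi_\emptyset^4=\det(\hat\Pi^-\Pi^-|_{\hat H^-})=\mathcal E$. In particular, $\mathcal E>0$ for all real widths at least $1$.*

*Proof.* The first equality is Onishi's formula [OnYo66]. It says that the squared overlap of two normalized fermionic vacua is the absolute determinant of the matrix of inner products between orthonormal bases of their creation spaces.

For the second equality, complexify $H$. If $h\in\mathcal H_-$, then $PMh$ is the sum of the principal parts of $Mh$ in the left half-plane. By (3.1), it equals $Y_g$ for some $g\in\hat H^-$. The map $g\mapsto Y_g$ is injective by Lemma 2.2(a). Finally,
$$PMQM^{-1}Y_g=PMQX_g=PMX_{\Pi^+g}=Y_{\hat\Pi^-\Pi^+g}.$$
Hence $\mathcal E$ is the determinant of $1-\hat\Pi^-\Pi^+=\hat\Pi^-\Pi^-$ on $\hat H^-$. Positivity for real widths follows by continuity. ∎

### 3.4. Variation of the widths

For bounded $\chi$ with $\operatorname{Re}\chi\ge c>0$, let
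$$P_\chi=\mathcal T(\chi)^{-1}P\chi.$$
This is the projection onto $\mathcal H_+$ along $\chi^{-1}\mathcal H_-$. For $\operatorname{Re}w>0$, define a $2\times2$ matrix by
$$\mathcal A_\chi(w)v=\Big(P_\chi\frac v{\cdot-w}\Big)(w),\qquad v\in\mathbb C^2 .$$
Put $\Omega=M^{-1}\partial_{\ell_L}M$. The next lemma is a form of Widom's variational formula.

**Lemma 3.4.** *We have $\partial_{\ell_L}\log\mathcal E=2\operatorname{tr}(P_MQ\Omega P)$.*

*Proof.* Differentiate the determinant and conjugate by $\mathcal T(M^{-1})$. The logarithmic derivative is the trace of
$$\mathcal T(M)^{-1}\mathcal T(M\Omega)-\mathcal T(\Omega M^{-1})\mathcal T(M^{-1})^{-1}.$$
Subtracting $\mathcal T(\Omega)$ from both terms turns this trace into
$$\operatorname{tr}\big(\mathcal T(M)^{-1}PMQ\Omega P\big)-\operatorname{tr}\big(P\Omega QM^{-1}P\,\mathcal T(M^{-1})^{-1}\big).$$
The identity $QMM^{-1}P=0$ gives $QM^{-1}P\,\mathcal T(M^{-1})^{-1}=-(QMQ)^{-1}QMP$. So the second term, with its sign, is the first with $P$ and $Q$ exchanged. The unitary map $h(z)\mapsto\sigma_3h(-z)$ exchanges $P$ and $Q$ and commutes with $M$ and $\Omega$. The two terms are therefore equal. ∎

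Let $\Sigma=\{\frac\pi4\le|\arg z|\le\frac\pi2\}$. Let $\mathcal C$ be the union of the rays $\arg z=\pm\frac\pi4$, oriented upwards.

**Lemma 3.5.** *Let $\Omega'$ be a matrix function, continuous on $\Sigma$ and holomorphic inside it, with $|\Omega'(z)|=O(\min(|z|,|z|^{-1/4}))$. Then*
$$\operatorname{tr}(P_\chi Q\Omega'P)=-\frac1{2\pi i}\int_{\mathcal C}\operatorname{tr}\big(\mathcal A_\chi(w)\Omega'(w)\big)\,dw .$$

*Proof.* For rational $h\in\mathcal H_+$ and $\operatorname{Re}z<0$, move the Cauchy integral for $Q$ from $i\mathbb R$ to $\mathcal C$:
$$(Q\Omega'h)(z)=\frac1{2\pi i}\int_{\mathcal C}\frac{\Omega'(w)h(w)}{w-z}\,dw .$$
The operator $h\mapsto\Omega'(w)h(w)/(w-\cdot)$ has rank at most two and norm at most $C|\Omega'(w)|/|w|$. The integral thus converges in trace norm and represents $Q\Omega'P$. Apply $P_\chi$ and take the trace under the integral. ∎

## 4. Continuum fusion coefficients

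The continuum counterpart of $M$ is
$$M_0=\begin{pmatrix}1&-\tan\ell_Rz\\-\tan\ell_Lz&1\end{pmatrix},\qquad\Omega_0=M_0^{-1}\partial_{\ell_L}M_0 .$$
It also satisfies (3.2). In this section we solve its Wiener–Hopf problem by a conformal map.

### 4.1. Distinguished functions in the slit-strip

Consider the domain
$$\{\zeta=x+iy:\ 0<x<\ell\}\setminus\{\ell_L+iy:\ y\le0\}.$$
The Schwarz–Christoffel relation
$$-i\pi\zeta=\ell_L\log\frac\varphi\theta+\ell_R\log\frac{1+\varphi}{\bar\theta}\tag{4.1}$$
defines a conformal map $\varphi$ from it onto the lower half-plane. The top, the left leg, the right leg and the tip go to $\infty$, $0$, $-1$ and $-\theta$. Put
$$\psi=i\varphi'=\frac\pi\ell\,\frac{\varphi(1+\varphi)}{\varphi+\theta}.$$

A holomorphic function $F=A-iB$ has **Riemann boundary values** if $B=0$ on the left wall and on the right side of the slit, while $A=0$ on the other two boundary arcs. In the extremity $\star$, such a function expands with real coefficients in the modes
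$$E_{\star,k}=\ell_\star^{-1/2}e^{-i\pi k(\zeta-x_\star)/\ell_\star},\qquad k\in\mathbb Z+\tfrac12,$$
where $x_T=x_L=0$ and $x_R=\ell_L$. For $r=(\star,k)$, the mode $E_r=E_{\star,\epsilon_rk}$ grows in its extremity, and $E_r^\vee=E_{\star,-\epsilon_rk}$ decays.

Take $\sqrt\psi$ positive on the left wall. It has Riemann boundary values, and it blows up like the power $-\frac14$ of the distance to the tip. The functions
$$\sqrt\psi\,\varphi^{k-1/2},\qquad\sqrt\psi\,\varphi^{-k-1/2},\qquad\sqrt\psi\,(1+\varphi)^{-k-1/2}$$
grow like the $k$-th mode at the top, in the left leg and in the right leg, respectively. Each decays in the other two extremities. By triangularity, there is a unique finite real combination $F_r$ of them whose only growing mode is $E_r$, with coefficient $1$. For $\theta=\frac12$ these are, up to a phase and a change of coordinates, the pole functions of [AKPR22].

Define $N^\theta_{rr'}$ as $\epsilon_r$ times the coefficient of $E^\vee_{r'}$ in $F_r$. It depends on the widths only through $\theta$, and it is real analytic in $\theta$. The **continuum fusion coefficients** are
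$$\Phi^\theta_{\alpha;\alpha_R,\alpha_L}=\operatorname{Pf}\big(N^\theta_{r_ir_j}\big)_{1\le i<j\le n},$$
with the ordering of Section 3.2.

For example, $F_{(T,1/2)}$ is a multiple of $\sqrt\psi$. Comparing (4.1) at $\varphi=0$ and $\varphi=\infty$ gives
$$\Phi^\theta_{\{1/2\};\,\emptyset,\{1/2\}}=\big(\theta^\theta\bar\theta^{\bar\theta}\big)^{\bar\theta/(2\theta)}.\tag{4.2}$$

For $F=A-iB$, define two Laplace transforms along the line of the slit:
$$X=\int_0^\infty e^{-zy}\binom{A(\ell_L,y)}{B(\ell_L,y)}dy,\qquad Y=-\int_{-\infty}^0e^{-zy}\binom{A(\ell_L^+,y)}{B(\ell_L^-,y)}dy .\tag{4.3}$$
Let $X_r^0,Y_r^0$ be those of $F_r$. Put $z_r^0=\epsilon_r\pi k/\ell_\star$ and
$$\nu^0_{T,k}=\ell^{-1/2}\binom{\cos\pi k\theta}{\sin\pi k\theta},\qquad\nu^0_{L,k}=\ell_L^{-1/2}\binom0{-\sin\pi k},\qquad\nu^0_{R,k}=\ell_R^{-1/2}\binom10 .$$

**Lemma 4.1.** *The functions $X_r^0,Y_r^0$ are meromorphic in the plane. Their principal parts are given by (3.3), with $z^0,\nu^0,N^\theta$ in place of $z,\nu,N$. After the pole term at $z_r^0$ is removed, they lie in $\mathcal H_+$ and $\mathcal H_-$, respectively. Moreover $M_0X_r^0=Y_r^0$.*

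*Proof.* The mode expansions give the continuation and the principal parts. The Hardy space claim holds because the singularity $|y|^{-1/4}$ is square integrable.

The Cauchy–Riemann equations $A_y=B_x$, $B_y=-A_x$ imply
$$\partial_y\big[e^{-zy}(A\cos zx+B\sin zx)\big]=\partial_x\big[e^{-zy}(B\cos zx-A\sin zx)\big].$$
Integrate over $0<x<\ell_L$, $y>0$ for large $\operatorname{Re}z$, and over $0<x<\ell_L$, $y<0$ for large $-\operatorname{Re}z$. This shows that both $X_2\cos\ell_Lz-X_1\sin\ell_Lz$ and $Y_2\cos\ell_Lz$ equal the entire function
$$-\int_0^{\ell_L}\big(A(x,0)\cos zx+B(x,0)\sin zx\big)dx .$$
That is the second row of $M_0X=Y$. The first row follows in the same way on $\ell_L<x<\ell$, starting from $A\sin z(\ell-x)+B\cos z(\ell-x)$. ∎

### 4.2. The conformal anomaly

The symbol $M_0$ jumps at infinity, so it has no Widom determinant. The right side of Lemma 3.4 still makes sense for it.

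**Proposition 4.2.** *We have*
$$\operatorname{tr}(P_{M_0}Q\Omega_0P)=2\,\partial_{\ell_L}\log\big(\ell^{-1/32}\mathcal Z(\theta)\big).$$

*Proof.* We identify the trace with an integral of a Schwarzian derivative along the left wall. Use the transform $\int_{\mathbb R} e^{-zy}(\cdot)\,dy$, under which $P$ is restriction to $y>0$ and $z$ is $\partial_y$. Let $\mathbf e_1,\mathbf e_2$ be the standard basis of $\mathbb C^2$, and put
$$\mathsf c=\frac1{\cos\ell_Lz},\qquad\mathsf d=\mathsf c\,\mathbf e_1^TM_0^{-1}\mathbf e_2=\frac{\sin\ell_Rz}{\cos\ell z}.$$
These are Schwartz functions on $i\mathbb R$, and $\Omega_0=-z\mathsf c^2M_0^{-1}\mathbf e_2\mathbf e_1^T$.

*Step 1: reduction to a scalar operator.* We have $P_{M_0}Q=P_{M_0}-P=\mathcal T(M_0)^{-1}PM_0Q$. For a Schwartz multiplier $\chi$, the operator
$$PM_0Q\chi=PM_0\chi Q+PM_0[Q,\chi]$$
is trace class, because Hankel operators with Schwartz symbols are. Cyclicity of the trace therefore gives
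$$\operatorname{tr}(P_{M_0}Q\Omega_0P)=-\operatorname{tr}\Big(\big(\mathsf c\,\mathbf e_1^T\mathcal T(M_0)^{-1}P\mathbf e_2\,\mathsf c-\mathsf cP\mathsf d\big)z\Big).\tag{4.4}$$
We may replace $\mathsf cP\mathsf d$ by $P\mathsf c\mathsf d$. Indeed, the trace of $[\mathsf c,P]\mathsf d\,z$ is a multiple of the integral of the odd function $z\,\mathsf c'(z)\mathsf d(z)$.

*Step 2: the kernel.* For real $y_0$, let
$$G(\zeta)=\frac{\sqrt{\psi(\zeta)}\sqrt{\psi(iy_0)}}{\pi(\varphi(\zeta)-\varphi(iy_0))},\qquad G_W(\zeta)=\frac1{2W\sinh\big(\pi(-i\zeta-y_0)/2W\big)} .$$
These have the same pole at $iy_0$. The function $G$ has Riemann boundary values and decays in all three extremities. Let $X\in\mathcal H_+$ and $Y\in\mathcal H_-$ be its transforms (4.3).

The difference $G-G_{\ell_L}=A-iB$ is holomorphic for $0<x<\ell_L$ and real on the left wall. By the Cauchy–Riemann equations, the transforms of $(A,B)$ on the vertical line at $x$ are $h(z)(\cos zx,\sin zx)$ for some function $h$. At $x=\ell_L^-$ they equal
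$$\big(X_1,\ X_2-Y_2+\mathsf ce^{-zy_0}\big).$$
Combining this with the argument of Lemma 4.1 on the right of the slit, we get
$$M_0X=Y-\mathbf e_2\,\mathsf c\,e^{-zy_0},\qquad h=\mathsf cX_1 .$$
Hence $\mathsf c\,\mathbf e_1^T\mathcal T(M_0)^{-1}P\mathbf e_2\,\mathsf c$ has the kernel $(y,y_0)\mapsto G_{\ell_L}(iy)-G(iy)$.

The multiplier $\mathsf c\mathsf d=\tan\ell z-\tan\ell_Lz$ has the kernel $G_{\ell_L}(iy)-G_\ell(iy)$. So the bracket in (4.4), after the replacement, has the kernel $G_{\ell(y)}(iy)-G(iy)$. Here $\ell(y)=\ell$ for $y>0$, and $\ell(y)=\ell_L$ for $y<0$.

Let $\mathcal S(y)$ be the Schwarzian derivative of $y\mapsto\varphi(iy)$. Taylor expansion gives
$$G_{\ell(y)}(iy)-G(iy)=-\frac{y-y_0}{12\pi}\Big(\mathcal S(y)+\frac{\pi^2}{2\ell(y)^2}\Big)+O\big((y-y_0)^2\big).$$
Right multiplication by $z$ applies $-\partial_{y_0}$ to a kernel. If the kernel of a trace class operator is continuous at almost every diagonal point, its trace is the integral over the diagonal [Bri88]. Thus
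$$\operatorname{tr}(P_{M_0}Q\Omega_0P)=\frac1{12\pi}\int_{\mathbb R}\Big(\mathcal S(y)+\frac{\pi^2}{2\ell(y)^2}\Big)dy .\tag{4.5}$$

*Step 3: the integral.* Use $u=\varphi(iy)\in(0,\infty)$ as the variable, and regard $\psi=du/dy$ as a function of $u$. Then
$$\mathcal S\,dy=\Big(\psi_{uu}-\frac{\psi_u^2}{2\psi}\Big)du,\qquad \psi_u(\infty)-\psi_u(0)=-\frac{\pi\bar\theta}{\ell\theta},$$
$$\frac\ell\pi\frac{\psi_u^2}\psi=\frac1{\theta u}+\frac1{\bar\theta(1+u)}+\frac{1-1/(\theta\bar\theta)}{u+\theta}-\frac{\bar\theta-\theta}{(u+\theta)^2}-\frac{\theta\bar\theta}{(u+\theta)^3}.$$
The term containing $\ell(y)$ is integrated by (4.1), and it cancels the logarithmic divergences at both ends. The right side of (4.5) becomes
$$\frac1{24\ell}\Big[-\frac{1+\theta}{2\theta}+\Big(\bar\theta-\frac1{\bar\theta}\Big)\log\theta+\frac{\bar\theta^2(1+\theta)}{\theta^2}\log\bar\theta\Big].$$
Applying $\partial_{\ell_L}=\partial_\ell+\ell^{-1}\bar\theta\,\partial_\theta$ to $2\log(\ell^{-1/32}\mathcal Z)$ gives the same expression. ∎

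## 5. Comparison of the lattice and continuum symbols

The difference $M-M_0$ is not small at frequencies of order one. We now remove it by explicit factors.

In the upper half-plane, put $g=e^{i\eta}$ and $q_W=e^{2iW\omega}$. From (2.3) and (3.1),
$$t_W=ig\,\frac{1-q_W}{1+g^2q_W},\qquad\Omega=\frac{-2\omega g\,q_{\ell_L}}{(1+g^2q_{\ell_L})(1+g^2q_\ell)}\begin{pmatrix}ig(1-q_{\ell_R})&0\\1+g^2q_{\ell_R}&0\end{pmatrix}.\tag{5.1}$$
The formulas for $M_0$ and $\Omega_0$ are obtained by setting $g=1$ and $\omega=z$. The lower half-plane is handled by complex conjugation.

At $z=iy$, the limits of the two symbols for infinite widths are
$$M^\infty=1-i\operatorname{sgn}(y)\big(\sqrt{1+\xi^2y^2}-\xi|y|\big)\sigma_1,\qquad M_0^\infty=1-i\operatorname{sgn}(y)\sigma_1 .$$
Comparing moduli and arguments on the eigenspaces of $\sigma_1$ gives
$$M^\infty=M_0^\infty\,e^{\mathfrak h(y)+\frac i2\arctan(\xi y)\sigma_1},\qquad\mathfrak h(y)=-\frac12\log\Big(1+\frac{\xi|y|}{\sqrt{1+\xi^2y^2}}\Big).\tag{5.2}$$

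For $\operatorname{Re}z>0$, let
$$\lambda(z)=\frac1\pi\int_0^\infty\frac{z\,\mathfrak h(y)}{z^2+y^2}\,dy .$$
The function $\mathfrak h$ is Lipschitz on the compactified line. So $\lambda$ is bounded and continuous up to the boundary, and $\lambda(iy)+\lambda(-iy)=\mathfrak h(y)$. Since $\mathfrak h(y)=-\frac\xi2|y|+O(y^2)$, for $|z|\le1$ and $|\arg z|\le\frac\pi4$ we have
$$\lambda(z)=\frac\xi{2\pi}z\log z+O(|z|),\qquad\lambda'(z)=\frac\xi{2\pi}\log z+O(1).\tag{5.3}$$
Also $|\lambda'(z)|\le C/|z|$ on $\mathcal C$, by Cauchy's estimate.

Define, in the right and left half-planes respectively,
$$U_+(z)=e^{\lambda(z)}(1+\xi z)^{\sigma_1/4},\qquad U_-(z)=e^{\lambda(-z)}(1-\xi z)^{-\sigma_1/4}.$$
These functions and their inverses are $O((1+|z|)^{1/4})$. By (5.2), $M^\infty=U_-M_0^\infty U_+$. The **corrected symbol** is
$$\tilde M=U_-^{-1}MU_+^{-1}.$$

**Lemma 5.1.** *(a) On $i\mathbb R$ we have $|\tilde M-M_0|\le C\min(|z|,1/m)$.*

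*(b) On $\Sigma\cap\{|z|\le1\}$,*
$$|\Omega_0|\le C|z|e^{-c\ell_L|z|},\qquad|\Omega-\Omega_0|+|U_+\Omega U_+^{-1}-\Omega_0|\le C|z|^2e^{-c\ell_L|z|}.$$
*On $\Sigma\cap\{|z|\ge1\}$, each of $\Omega_0$, $\Omega$ and $U_+\Omega U_+^{-1}$ is at most $C|z|^{-1/4}e^{-c\ell_L}$ in norm.*

*Proof.* In the upper half of $\Sigma$, (2.3) gives
$$\operatorname{Im}\omega\ge c\min(|z|,1),\qquad|\omega|\le C\log(2+|z|),\qquad|g|\le\frac C{1+|z|}.$$
Moreover $|1+g^2q_W|\ge c$. For small $z$, this holds because $W\omega+\eta$ stays in a closed sector of the upper half-plane that avoids the real directions. For the remaining $z$, it holds because $|g^2q_W|\le1-c$.

For $|z|\le1$ we have $g=1+O(|z|)$ and
$$|q_W-e^{2iWz}|\le CW|z|^3e^{-cW|z|}\le C'|z|^2e^{-c'W|z|}.$$
The scalar $e^\lambda$ cancels under conjugation by $U_+$. So conjugation causes a relative error $O(|z|)$ for $|z|\le1$, and costs a factor $C|z|^{1/2}$ for $|z|\ge1$. Part (b) now follows from (5.1).

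For (a), write
$$\tilde M-M_0=U_-^{-1}(M-M^\infty)U_+^{-1}-(M_0-M_0^\infty),$$
and use $t_W-ig=-ig(1+g^2)q_W/(1+g^2q_W)$. The two scalar factors combine to $e^{-\mathfrak h}=1+O(|z|)$. The difference is therefore $O(|z|e^{-cm|z|})$ for $|z|\le1$, and $O(|z|^{-1/2}e^{-cm})$ for $|z|\ge1$. ∎

From now on $m$ is large enough that $|\tilde M|\le3$ and $\operatorname{Re}\tilde M\ge\frac14$.

**Lemma 5.2.** *There is a $\delta\in(0,\frac12)$ such that, for $w\in\mathcal C$,*
$$\mathcal A_M=U_+^{-1}\mathcal A_{\tilde M}U_++U_+^{-1}U_+',\tag{5.4}$$
$$|\mathcal A_{\tilde M}(w)|\le\frac C{|w|},\qquad|\mathcal A_{\tilde M}(w)-\mathcal A_{M_0}(w)|\le C(m|w|)^{\delta-1}.\tag{5.5}$$

*Proof.* A Hölder continuous symbol with invertible Toeplitz operator has a factorization $M=M_-M_+$, in which the factors and their inverses are bounded and holomorphic in their half-planes [ClGo81]. Then $\tilde M=(U_-^{-1}M_-)(M_+U_+^{-1})$, and these factors and their inverses are $O((1+|z|)^{1/4})$.

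For either factorization $\chi=\chi_-\chi_+$, consider
$$h(z)=\frac{\chi_+(z)^{-1}\chi_+(w)v}{z-w}.$$
It is $O(|z|^{-3/4})$ at infinity. We have $\chi h\in\mathcal H_-$ and $\frac v{z-w}-h\in\mathcal H_+$, so the latter function is $P_\chi\frac v{\cdot-w}$. Evaluating at $w$ gives $\mathcal A_\chi=\chi_+^{-1}\chi_+'$, which proves (5.4).

Evaluation at $w$ is the inner product with $k_w=1/(\cdot+\bar w)$. Both $k_w$ and $1/(\cdot-w)$ have norm $O(|w|^{-1/2})$. This gives the first bound in (5.5).

For the second bound, let $\|\cdot\|_\delta$ be the norm of $L^2(|z|^\delta|dz|)$. The projection $P$ has norm $1$ for $\delta=0$ and is bounded for $\delta=\frac12$. By interpolation [StWe58], its norm is at most $C^\delta$ in between.

If $|\chi|\le3$ and $\operatorname{Re}\chi\ge\frac14$, then $|1-\chi/36|^2\le1-\frac1{144}$. So for a small fixed $\delta>0$, the series
$$\mathcal T(\chi)^{-1}P=\frac1{36}\sum_{n\ge0}\big(P(1-\chi/36)\big)^nP$$
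converges in the weighted operator norm, uniformly in such $\chi$. Now
$$P_{\tilde M}-P_{M_0}=\mathcal T(\tilde M)^{-1}P(\tilde M-M_0)(1-P_{M_0}),$$
and $|\tilde M-M_0|\le Cm^{\delta-1}|z|^\delta$ by Lemma 5.1(a). For unit vectors $v,v'$, the Cauchy–Schwarz inequality gives
$$|v'^*(\mathcal A_{\tilde M}-\mathcal A_{M_0})v|\le Cm^{\delta-1}\,\big\|\mathcal T(\tilde M^*)^{-1}k_wv'\big\|_\delta\,\Big\|(1-P_{M_0})\frac v{\cdot-w}\Big\|_\delta .$$
Each of the last two norms is $O(|w|^{(\delta-1)/2})$. ∎

## 6. Scaling limit of the fusion coefficients

We treat first the ratios, then the vacuum coefficient, and then combine the two.

### 6.1. Ratios of fusion coefficients

For $r=(\star,k)$, put $d_r=\exp(\epsilon_r\lambda(\pi k/\ell_\star))$. By (5.3),
$$d_r=1-\epsilon_r\,\frac{\xi k}2\,\frac{\log\ell_\star}{\ell_\star}+O\Big(\frac1{\ell_\star}\Big).\tag{6.1}$$

**Proposition 6.1.** *For fixed mode labels, $N_{rr'}=d_rd_{r'}N^\theta_{rr'}+O(1/m)$.*

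*Proof.* Let $W$ and $W'$ be the widths of the extremities of $r$ and $r'$. By Lemma 2.2(b),
$$z_r=z_r^0+O(W^{-2}),\qquad \nu_r=\nu_r^0+O(W^{-3/2}),$$
and likewise for $r'$.

*Step 1: comparison in $L^2$.* Put $\tilde X=U_+X_r/d_r$ and $\tilde Y=U_-^{-1}Y_r/d_r$, so that $\tilde M\tilde X=\tilde Y$. These functions are $O(|z|^{-3/4})$ at infinity, in the right and left half-plane respectively. Their only singularity there is a pole at $z_r$, which belongs to $\tilde X$ for a top label and to $\tilde Y$ for a leg label.

By the choice of $d_r$, the residue is $\nu_r^0+O(W^{-3/2})$. So the pole term has bounded $L^2$ norm, and it differs from the continuum pole term by $O(1/W)$ in that norm. The remaining, regular, parts are determined by
$$\mathcal T(\tilde M)\tilde X_{\rm reg}=P(\tilde Y_{\rm pole}-\tilde M\tilde X_{\rm pole}),\qquad\tilde Y_{\rm reg}=\tilde M\tilde X-\tilde Y_{\rm pole}.$$
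By Lemma 4.1, $X_r^0$ and $Y_r^0$ satisfy the same equations with $M_0$. Lemma 5.1(a) shows that all regular parts have bounded norm, and that corresponding ones differ by $O(1/m)$ in norm.

*Step 2: comparison on a circle.* Take a circle centred at $-z_{r'}^0$, of radius $1/(2W')$ or $1/W'$. Choose the radius so that the distance from the circle to $z_r^0$ is at least $1/(4W')$. This distance is then at least $c\max(1/W,1/W')$.

The circle is at distance at least $c/W'$ from $i\mathbb R$, so point evaluation of Hardy functions on it has norm $O(\sqrt{W'})$. If $r'$ is a leg label, Step 1 and a direct estimate of the pole terms give, on the circle,
$$|X_r^0|\le C\sqrt{W'},\qquad|\tilde X-X_r^0|\le C\sqrt{W'}/m .$$
If $r'$ is a top label, the same bounds hold for $Y_r^0$ and $\tilde Y-Y_r^0$.

*Step 3: residues.* Let $r'$ be a leg label. On the circle, the row of $M$ that contains $t_{W'}$ is bounded and within $O(1/W')$ of the same row of $M_0$. The corresponding component of $Y_r=d_rMU_+^{-1}\tilde X$ therefore equals that of
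$$d_re^{-\lambda(z)}Y_r^0+O(\sqrt{W'}/m).$$

Now let $r'$ be a top label. With $\mathsf c_\star=\cos(\ell_\star\omega+\eta)$ and $\mathsf s_\star=\sin\ell_\star\omega$,
$$M^{-1}=\frac1{\cos\eta\,\cos(\ell\omega+\eta)}\begin{pmatrix}\mathsf c_L\mathsf c_R&\mathsf c_L\mathsf s_R\\\mathsf s_L\mathsf c_R&\mathsf c_L\mathsf c_R\end{pmatrix}.$$
On the circle this is bounded and within $O(1/\ell)$ of $M_0^{-1}$. Hence
$$X_r=d_rM^{-1}U_-\tilde Y=d_re^{\lambda(-z)}X_r^0+O(\sqrt{W'}/m).$$

In both cases, each of the functions compared has at most one pole inside the circle, namely the one in (3.3) that carries the entry $(r,r')$. Integrating around the circle gives
$$N_{rr'}\nu_{r'}=d_rd_{r'}N^\theta_{rr'}\nu^0_{r'}+O\big(W'^{-1/2}/m\big).$$
Since $|\nu_{r'}^0|=W'^{-1/2}$ and $N_{rr'}$ is bounded, the claim follows. ∎

### 6.2. The vacuum coefficient

For real widths, let
$$\mathcal D(\ell_L,\ell_R)=\frac14\log\mathcal E-\log\Big(\big(\xi/\ell\big)^{1/32}\mathcal Z(\theta)\Big)-\frac\xi{96}\Big(\frac{\log\ell}\ell-\frac{\log\ell_L}{\ell_L}-\frac{\log\ell_R}{\ell_R}\Big).$$

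**Proposition 6.2.** *There is a constant $\mathcal D_\infty$ such that $\mathcal D=\mathcal D_\infty+O(1/m)$.*

*Proof.* By symmetry, assume $\ell_L\ge\ell_R=m$. Lemmas 3.4 and 3.5 and formula (5.4) give
$$\frac14\partial_{\ell_L}\log\mathcal E=-\frac1{4\pi i}\int_{\mathcal C}\operatorname{tr}\big(\mathcal A_{\tilde M}U_+\Omega U_+^{-1}\big)dz-\frac1{4\pi i}\int_{\mathcal C}\operatorname{tr}\big(U_+^{-1}U_+'\Omega\big)dz .$$

In the first term, replace $U_+\Omega U_+^{-1}$ by $\Omega_0$, and then $\mathcal A_{\tilde M}$ by $\mathcal A_{M_0}$. By Lemma 5.1(b) and (5.5), the errors are $O(\ell_L^{-2})$ and $O(m^{\delta-1}\ell_L^{-1-\delta})$. By Lemma 3.5 and Proposition 4.2, what remains is $\partial_{\ell_L}\log(\ell^{-1/32}\mathcal Z)$.

In the second term, the part $|z|\ge1$ is exponentially small. For $|z|\le1$, (5.3) gives
$$U_+^{-1}U_+'=-\frac\xi{2\pi}\log\ell_L+O\big(1+|\log(\ell_L|z|)|\big).$$
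Up to $O(\ell_L^{-2})$, the second term is thus
$$\frac{\xi\log\ell_L}{8\pi^2i}\int_{\mathcal C}\operatorname{tr}\Omega_0\,dz=\frac{\xi\log\ell_L}{8\pi^2}\int_{\mathbb R}y(\tanh\ell y-\tanh\ell_Ly)\,dy=\frac{\xi\log\ell_L}{96}\Big(\frac1{\ell_L^2}-\frac1{\ell^2}\Big).$$

Since $\ell_L\le\ell\le2\ell_L$, we conclude that
$$|\partial_{\ell_L}\mathcal D|\le Cm^{\delta-1}\ell_L^{-1-\delta}.$$
Integrating from $m$ to $\ell_L$ gives $\mathcal D(\ell_L,m)=\mathcal D(m,m)+O(1/m)$. By symmetry, the same bound gives $\frac d{dm}\mathcal D(m,m)=O(m^{-2})$. ∎

**Proposition 6.3.** *We have $\mathcal D_\infty=\log C_*$.*

*Proof.* Take $\ell_L=\ell_R=m$. Then $M=1-t_m\sigma_1$ splits into the scalar symbols $1\mp t_m$.

For $f\in C^2$ on the circle, Widom's determinant of $e^f$ is $\exp\sum_{n\ge1}nf_nf_{-n}$ [Wid76]. This quadratic form is Möbius invariant. On the line it equals $\int_0^\infty s\hat f(s)\hat f(-s)\,ds$, where $\hat f(s)=\frac1{2\pi}\int e^{isy}f(y)\,dy$. Write $\log(1-t_m(iy))=\mathfrak e-i\mathfrak o$, with $\mathfrak e$ even and $\mathfrak o$ odd. Then
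$$\tfrac12\log\mathcal E=\|\mathfrak e\|_*^2-\|\mathfrak o\|_*^2,\qquad\text{where }\ \|f\|_*^2=\int_0^\infty s|\hat f(s)|^2ds .$$

Replace $1-t_m(iy)$ by $(1-i\tanh my)\,e^{\mathfrak h+\frac i2\arctan\xi y}$. By (5.1) and (5.2), the logarithm $\varrho$ of the ratio of these two functions satisfies $\|\varrho\|_2=O(m^{-3/2})$ and $\|\varrho'\|_2=O(m^{1/2})$. So $\|\varrho\|_*=O(m^{-1/2})$. The seminorms computed below are $O(\sqrt{\log m})$, so the replacement costs $o(1)$. Up to an additive constant, we may therefore use
$$\mathfrak o=\arctan\tanh my-\tfrac12\arctan\xi y,\qquad\mathfrak e=\mathfrak e_1(my)+\mathfrak h(y),$$
where $\mathfrak e_1(y)=\frac12\log(1+e^{-4|y|})-\log(1+e^{-2|y|})$.

The dilates of $\mathfrak e_1$ have constant seminorm and tend weakly to zero. Hence $\|\mathfrak e\|_*^2\to\|\mathfrak e_1\|_*^2+\|\mathfrak h\|_*^2$. The Fourier transforms are
$$|\hat{\mathfrak o}(s)|=\frac1{4s}\Big|\operatorname{sech}\frac{\pi s}{4m}-e^{-s/\xi}\Big|,\qquad|\hat{\mathfrak e}_1(s)|=\frac{\tanh(\pi s/8)}{4s\cosh(\pi s/4)} .$$

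The Mellin transform of $\operatorname{sech}x$ is $2\Gamma(a)\sum_{n\ge0}(-1)^n(2n+1)^{-a}$, and that of $\operatorname{sech}^2x$ is $2^{2-a}(1-2^{2-a})\Gamma(a)\zeta(a-1)$. Expanding at $a=0$ gives
$$\kappa_1:=\int_0^\infty(\operatorname{sech}x-e^{-x})\frac{dx}x=\log\frac{\Gamma(1/4)^4}{8\pi^2},$$
$$\kappa_2:=\int_0^\infty(\operatorname{sech}^2x-e^{-x})\frac{dx}x=-\frac73\log2-12\zeta'(-1).$$
Using Frullani's integral and the identity $\tanh^2\frac x2\operatorname{sech}^2x=2\operatorname{sech}x-\operatorname{sech}^2x-\operatorname{sech}^2\frac x2$, we obtain
$$16\|\mathfrak o\|_*^2=\log\frac{2m}{\pi\xi}+\kappa_2+o(1),\qquad16\|\mathfrak e_1\|_*^2=2\kappa_1-2\kappa_2-\log2 .$$

For $\mathfrak h$, return to the circle by $\xi y=\cot(\vartheta/2)$, $|\vartheta|<\pi$. Then $\mathfrak h=-\log\cos(\vartheta/4)+\text{const}$, and its Fourier coefficients satisfy
$$n|\mathfrak h_n|=\frac1\pi\Big|\int_0^{\pi/4}\tan x\,\sin4nx\,dx\Big|=\frac1\pi\int_0^{\pi/4}\tan^{2n}x\,dx .$$
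Indeed, up to sign, both integrals equal the remainder of the Leibniz series for $\pi/4$ after $n$ terms. Summing over $n$, and then inserting the Fourier series of $\log\cos$, gives
$$\|\mathfrak h\|_*^2=-\frac1{\pi^2}\iint_{[0,\pi/4]^2}\log\frac{\cos(x+x')\cos(x-x')}{\cos^2x\,\cos^2x'}\,dx\,dx'=\frac{\mathsf G}{2\pi}-\frac{7\zeta(3)}{16\pi^2}-\frac{\log2}8 .$$

Finally $\ell=2m$ and $\mathcal Z(\frac12)=2^{1/12}$. Therefore
$$2\mathcal D_\infty=\frac1{16}\big(\log\pi-2\log2+2\kappa_1-3\kappa_2\big)+\|\mathfrak h\|_*^2-\frac5{48}\log2=2\log C_* .\qquad∎$$

### 6.3. The main theorem

**Theorem 6.4.** *Let $\xi=1/\sqrt2$ for the Ising model, and $\xi=1/2$ for the quantum chain. For any finite sets $\alpha,\alpha_R,\alpha_L$ of positive half-integers, there are $C$ and $m_0$ such that, for all integers $\ell_L,\ell_R\ge m_0$,*
$$\left|\frac{\Phi_{\alpha;\alpha_R,\alpha_L}}{C_*(\xi/\ell)^{1/32}\mathcal Z(\theta)}-\Phi^\theta_{\alpha;\alpha_R,\alpha_L}\Big(1-\frac\xi2\Delta\Big)\right|\le\frac C{\min(\ell_L,\ell_R)} .$$
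*Here $\mathcal Z$, $\Delta$ and $C_*$ are given by (1.2)–(1.4).*

*Proof.* By Propositions 3.2 and 6.1, the relevant entries of $N^\theta$ are bounded, and
$$\frac{\Phi_{\alpha;\alpha_R,\alpha_L}}{\Phi_\emptyset}=\Phi^\theta_{\alpha;\alpha_R,\alpha_L}\prod_id_{r_i}+O(1/m).\tag{6.2}$$
By (6.1), the product supplies the terms $|\alpha|$, $|\alpha_L|$ and $|\alpha_R|$ in $\Delta$. Propositions 3.3, 6.2 and 6.3 give the prefactor and the terms $-\frac1{48}$. Products of two logarithmic corrections are $O(m^{-2}\log^2m)$. ∎

In particular, the ratios (6.2) converge whenever $\ell\to\infty$ and $\theta$ has a limit in $(0,1)$. The limit $\theta\to\frac12$ is the case treated in [AKP21]. The rate cannot be improved, even for equal legs: by (4.2) and (6.2), the Ising model with $\ell_L=\ell_R$ has
$$\frac{\Phi_{\{1/2\};\,\emptyset,\{1/2\}}}{\Phi_\emptyset}=\frac1{\sqrt2}+\frac{\log\ell}{8\ell}+O\Big(\frac1\ell\Big).$$

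**Corollary 6.5.** *Uniformly for $\theta$ in compact subsets of $(0,1)$, the logarithmic bipartite fidelity of the Ising model and of the Ising chain is*
$$-\log\Phi_\emptyset^2=\frac1{16}\log\frac\ell\xi-2\log\big(C_*\mathcal Z(\theta)\big)+\frac\xi{48}\Big(\frac1\theta+\frac1{\bar\theta}-1\Big)\frac{\log\ell}\ell+O\Big(\frac1\ell\Big).$$
*For the XX chain with free ends and zero field, cut into $2\ell_L$ and $2\ell_R$ sites, it is twice this expression with $\xi=\frac12$.*

*Proof.* The first claim is the vacuum case of Theorem 6.4. Up to a change of signs of basis vectors, the one-particle Hamiltonians of the uncut and cut XX chains are proportional to $K$ and $\hat K$ with $p=0$. The squared overlap of their Fermi seas is $\det(\hat\Pi^-\Pi^-|_{\hat H^-})=\Phi_\emptyset^4$. ∎

## 7. Transfer operators and sewing

We return to the Ising model and pass from matrix elements to operators.

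In the variables $\rho_{j-1}\rho_j$, we have
$$V^{(\ell)}=V^{(\ell_L)}\otimes V^{(\ell_R)},\qquad \hat{\mathsf T}=e^{-\beta}\,\mathsf T^{(\ell_L)}\otimes\mathsf T^{(\ell_R)}.$$
The right generators act on the second factor only. The left generators act on the first factor and multiply by the slit spin, which is $+1$ in the vacuum of the right leg. Therefore $\hat v_{\alpha_R;\alpha_L}=v_{\alpha_L}\otimes v_{\alpha_R}$.

Let $\mathcal F$ be the Hilbert space with an orthonormal basis indexed by all finite sets of positive half-integers. Embed each $V^{(W)}$ in $\mathcal F$ through its eigenbasis, and extend lattice operators by zero.

**Theorem 7.1.** *Suppose that $\ell\to\infty$, $\ell_L/\ell\to\theta\in(0,1)$, $h/\ell\to s>0$ and $h'/\ell\to s'>0$. Then*
$$\ell^{1/32}\,(\mathsf T/\mu)^h\,(\hat{\mathsf T}/\hat\mu)^{h'}:\ \mathcal F\otimes\mathcal F\to\mathcal F$$
*converges in trace norm to the operator with entries*
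$$C_*\,\xi^{1/32}\mathcal Z(\theta)\;\Phi^\theta_{\alpha;\alpha_R,\alpha_L}\;e^{-\pi s|\alpha|-\pi s'(|\alpha_L|/\theta+|\alpha_R|/\bar\theta)} .$$

*Proof.* Each occupied mode divides the eigenvalue by $\Lambda_k=(2+\varepsilon_k)/(2-\varepsilon_k)$. So the entries converge, by Theorem 6.4 and Lemma 2.2(b).

Proposition 3.2 gives $|\Phi_{\alpha;\alpha_R,\alpha_L}|\le C^n\Phi_\emptyset$, where $n$ is the number of modes and $C$ is absolute. Lemma 2.2(a) gives $\log\Lambda_k\ge ck/\ell$ in all three extremities. Up to a constant, the entries are thus dominated by $\prod Ce^{-ck}$, the product being over the occupied modes. The sum of these bounds is
$$\prod_k(1+Ce^{-ck})^3<\infty.$$
Hence the entries converge in $\ell^1$, which implies convergence in trace norm. ∎

Trace norm convergence is preserved by tensor products and composition, so these limits can be sewn. Here is a probabilistic consequence.

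**Corollary 7.2.** *Let $I_1,\dots,I_n$ be disjoint closed vertical segments inside the strip of width one, whose $2n$ endpoints are at distinct heights. Approximate $\ell I_j$ by vertical lattice segments, up to a bounded error, and let $L$ be their total length. For the critical Ising model in the infinite strip of width $\ell$ with plus boundary conditions,*
$$\mathbb P[\text{the spins are constant on each segment}]=(A+o(1))\,e^{-\tau L}\,\ell^{-n/16}.$$
*Here $\tau$ is an absolute constant, and $A>0$ depends only on $I_1,\dots,I_n$.*

*Proof.* We first expand the largest eigenvalue. The exponentials in (2.1) have determinant one, so a strip of width $W$ has $\mu=c_0c_1^W\prod_k\Lambda_k^{1/2}$. Here $\log\Lambda_k=2\operatorname{arsinh}\sin(\omega/2)$, with $W\omega+\eta=\pi k$. As a function of $k\in[0,W+\frac12]$, it has $j$-th derivative $O(W^{-j})$. The midpoint Euler–Maclaurin formula gives the standard expansion
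$$\log\mu=f_{\rm b}W+f_{\rm s}+\frac\pi{48W}+O(W^{-2}),$$
with constants $f_{\rm b}$ and $f_{\rm s}$.

The probability is the $v_\emptyset$ expectation of a product of transfer matrices, each divided by the largest eigenvalue of the full strip. A row that meets $j$ segments contributes $e^{-\beta j}$ times a tensor product of $j+1$ strip transfer matrices. Normalize each factor by its own largest eigenvalue. By the expansion above, this extracts $e^{-\tau L}$, with $\tau=\beta-f_{\rm s}$, times a factor that has a positive limit.

Cut the remaining product halfway between consecutive endpoint heights. Each of the $2n$ pieces is an operator as in Theorem 7.1, or its adjoint, tensored with normalized strip propagators. The propagators converge in trace norm by the same domination. Hence the product, multiplied by $\ell^{2n/32}$, converges.

It remains to show that $A>0$. For $n=1$, this follows from
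$$v_\emptyset^\dagger(\hat{\mathsf T}/\hat\mu)^Lv_\emptyset\ge\Phi_\emptyset^2.$$
In general, the indicator that a segment is monochromatic is a product of factors $(1+\sigma_x\sigma_y)/2$, so it is a non-negative combination of spin monomials. Such functions are non-negatively correlated, by Griffiths' second inequality. The probability is therefore at least the product of the $n$ single-segment probabilities. ∎

## 8. Conclusions and outlook

Theorem 6.4 gives every fusion coefficient with its normalization and its first correction, as soon as both legs are wide. The central charge $\frac12$ appears in three places: in the exponent $\frac1{32}$, in the Schwarzian integral (4.5), and in the shift $-\frac1{48}$ of the energies in (1.3). The Ising model and the quantum chain differ only through the length $\xi$. Theorem 7.1 gives convergence of the operators themselves, in a topology that permits sewing.

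We have not computed the coefficient of $1/m$ in (1.1). Several tips at the same height would require a larger symbol and are not treated. Nor do we carry out the change of coordinates, announced in [AKP21], that relates the continuum fusion coefficients to the structure constants of a vertex operator algebra.
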